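\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{same}{This should never appear}[section]
\newtheorem{theorem}[same]{Theorem}
\newtheorem{lemma}[same]{Lemma}
\newtheorem{fact}[same]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[same]{Definition}
\newtheorem{remark}[same]{Remark}
\newtheorem{example}[same]{Example}
\newtheorem{hypothesis}[same]{Hypothesis}
\newtheorem{question}[same]{Question}

\newcommand{\K}{\mathbf{K}}
\newcommand{\lea}{\le_{\K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cof}{\operatorname{cf}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\D}{\mathcal{D}}

\title{Superstability and noetherian classes of modules without amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

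\begin{abstract}
Mazari-Armida characterized noetherian rings and pure-semisimple rings by the superstability of the class of all modules with embeddings and with pure embeddings. We extend both characterizations to every abstract elementary class of modules whose models and strong embeddings are closed under finite direct sums. Neither amalgamation nor tameness is assumed.

\begin{theorem*}
For such a class $\K$ and $\mu=2^{\LS(\K)}$ the following are equivalent.
\begin{enumerate}
\item Every model strongly embeds in an absolute retract, and direct sums of absolute retracts are absolute retracts.
\item $\K$ is superstable.
\item $\K$ has a superlimit in some cardinal $\lambda=\lambda^{\mu}$.
\item $\K$ has a superlimit and a unique limit model in every cardinal $\lambda\geq\mu$.
\end{enumerate}
\end{theorem*}

The bound in (4) is optimal, and there are classes that satisfy these conditions and fail amalgamation in every cardinal $\lambda\geq\LS(\K)$.
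\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An abstract elementary class (AEC) of modules consists of a class of modules over a fixed ring and a notion of strong submodule, subject to axioms of Shelah which ask, among other things, for closure under unions of chains and for small strong submodules. Such a class is \emph{superstable} if it has a unique limit model in every large cardinal.

Mazari-Armida \cite{maz} proved that the class of all left $R$-modules with embeddings is superstable exactly when $R$ is left noetherian, and that with pure embeddings it is superstable exactly when $R$ is left pure-semisimple. In both cases he showed that one can equivalently ask for stability, or for superlimits, in all large cardinals. Similar theorems followed for flat modules \cite{mazflat} and for classes closed under pure-injective envelopes or pure epimorphic images \cite{mazstable}. The closest result to ours is due to Mazari-Armida and Rosick\'y \cite[5.11]{maro}. They take $\mathcal M$ to be the embeddings, the $RD$-embeddings or the pure embeddings, and consider classes closed under direct sums, $\mathcal M$-submodules and $\mathcal M$-epimorphic images. They show that such a class is superstable if and only if its relative injectives are closed under direct sums. Limit models in the unsuperstable case are studied in \cite{mazpar} and \cite{bema}.

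These characterizations rest on amalgamation, which comes from pushouts or envelopes, and on tameness. The general theorem of Grossberg and Vasey \cite[1.3]{grva} on the equivalence of the definitions of superstability assumes both properties too. However, amalgamation fails for many natural AECs of modules, even when every abelian group is a model \cite{hmp}.

In this paper we remove these hypotheses. Call an AEC of modules \emph{additive} if its models and strong embeddings are closed under finite direct sums and $A$ is strong in $A\oplus B$. When the strong embeddings are the embeddings, the $RD$-embeddings or the pure embeddings between models, this only says that the direct sum of two models is a model. An \emph{absolute retract} is a model that is a direct summand of each of its strong extensions. The class is \emph{noetherian} if every model strongly embeds in an absolute retract and absolute retracts are closed under direct sums. The remaining notions in the following statement are defined in Section 2.

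\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{Let $\K$ be an additive AEC of modules and $\mu=2^{\LS(\K)}$. The following are equivalent.
\begin{enumerate}
\item $\K$ is noetherian.
\item $\K$ is superstable.
\item $\K$ has a limit model in every sufficiently large cardinal.
\item $\K$ has full uniqueness of limit models in some $\lambda\geq 2^\mu$.
\item $\K$ has full uniqueness of limit models in every $\lambda\geq\mu$.
\item $\K$ has a superlimit in some $\lambda=\lambda^\mu$.
\item $\K$ has a superlimit in every $\lambda\geq\mu$.
\item The union of every increasing chain of closed models is closed.
\item For some $\lambda\geq2^\mu$ there is $M$ universal in $\K_\lambda$ such that $M^{(\lambda)}$ is an absolute retract.
\end{enumerate}}
\medskip

In particular, a superlimit in one suitable cardinal gives superlimits in all cardinals from $2^{\LS(\K)}$ on, in ZFC and with no assumption of stability. The bound in (5) and (7) is the one familiar from first-order logic, whereas the bound in \cite{grva} is $\beth_{(2^{\LS(\K)})^+}$. It cannot be lowered (Example \ref{boolean}). The conditions do not imply amalgamation (Example \ref{noap}), so the theorem is not reduced to the case of amalgamation by proving that property first.

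For rings, the theorem shows that the characterizations of \cite{maz} do not depend on the particular notion of strong submodule (Theorem \ref{rings}). A ring is left noetherian if and only if \emph{some} additive AEC on the class of all its modules is superstable. It is left pure-semisimple if and only if \emph{every} additive AEC of its modules is superstable.

The proof has two parts. Since we cannot amalgamate, we have to find another way of adding solutions of infinite systems of equations to a model. We do so by twisting a direct system with a \emph{free} cocycle, which turns arbitrary homomorphisms into strong embeddings. Superstability forces the twist to be trivial, and together with a Baer-like criterion this yields noetherianity. For the converse and the optimal bound, we use singular compactness to show that a noetherian class is controlled by a single absolute retract of cardinality at most $2^{\LS(\K)}$.

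We point out two limitations. We do not know if the equation $\lambda=\lambda^\mu$ in (6) can be replaced by a lower bound on $\lambda$. Also, for the two particular classes of \cite{maz}, the cardinal bounds given there are smaller than our general ones and are not recovered here.

Section 2 contains the background and some elementary lemmas. Section 3 derives noetherianity from each form of superstability. Section 4 describes noetherian classes and proves the main theorem. Section 5 has the applications to rings and the examples.

\section{Preliminaries}

\subsection{Basic concepts} Modules are left modules over a nonzero ring $R$ with identity, and $\|M\|$ is the cardinality of $M$. We refer to \cite[\S 4]{bal} for the axioms of an AEC $\K=(K,\lea)$. The language is always that of $R$-modules, so $\LS(\K)\geq|R|+\aleph_0$. Members of $K$ are called \emph{models}, and $\K_\lambda$ is the class of models of cardinality $\lambda$. A homomorphism $f:A\to B$ between models is \emph{strong} if it is injective and $f[A]\lea B$. Increasing chains of models are $\lea$-increasing, and they are continuous only when we say so.

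We use the following standard facts. The second is part of Shelah's presentation theorem.

\begin{fact}[{see \cite[\S 4]{bal}}]\label{aec}\
\begin{enumerate}
\item The direct limit of a direct system of strong maps is a model and the canonical maps are strong. A compatible family of strong maps into a model induces a strong map on the limit.
\item On every model $N$ there are at most $\LS(\K)$ finitary operations such that every submodule closed under them is a strong submodel of $N$.
\end{enumerate}
\end{fact}

\subsection{Limit models and superlimits} Let $\lambda\geq\LS(\K)$. A model $M\in\K_\lambda$ is \emph{universal} if every member of $\K_\lambda$ strongly embeds in it. It is \emph{universal over} $N\in\K_\lambda$ if $N\lea M$ and every strong extension of $N$ in $\K_\lambda$ strongly embeds in $M$ over $N$.

\begin{defin}
Let $\delta<\lambda^+$ be a limit ordinal. A \emph{$(\lambda,\delta)$-limit model} is the union of an increasing continuous chain $(M_i)_{i<\delta}$ in $\K_\lambda$ with $M_{i+1}$ universal over $M_i$ for all $i$. A \emph{limit model in $\lambda$} is a $(\lambda,\delta)$-limit model for some $\delta$.

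$\K$ is \emph{superstable} if in every sufficiently large cardinal it has exactly one limit model up to isomorphism. It has \emph{full uniqueness of limit models in $\lambda$} if there are $(\lambda,\delta)$-limit models for all limit $\delta<\lambda^+$ and they are all isomorphic.
\end{defin}

The definition of superstability is that of \cite{maz}. Under amalgamation, joint embedding and no maximal models, the existence of a limit model in $\lambda$ is equivalent to $\lambda$-stability and gives limit models of all lengths; see \cite[\S 2]{maz}. In that setting full uniqueness is ordinary uniqueness, and condition (3) of Theorem \ref{main} is stability on a tail.

\begin{defin}
$M\in\K_\lambda$ is a \emph{superlimit} if every member of $\K_\lambda$ has a strong embedding into $M$ that is not onto, and the union of every increasing chain of copies of $M$ of length less than $\lambda^+$ is isomorphic to $M$.
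\end{defin}

\subsection{Additive classes and absolute retracts}

\begin{defin}
An AEC of modules $\K$ is \emph{additive} if it has a nonzero model and, for all models $A,B,C$:
\begin{enumerate}
\item $A\oplus B$ is a model and $A\lea A\oplus B$;
\item if $A\lea B$, then $A\oplus C\lea B\oplus C$.
\end{enumerate}
\end{defin}

Clause (2) and the second half of clause (1) are automatic when $\lea$ is defined by preservation of a family of finitary or infinitary $pp$-formulas, as in \cite{hmp}. By Fact \ref{aec}, an additive class is closed under nonempty direct sums, subsums are strong, and direct sums of strong maps are strong.

\begin{hypothesis}
Until the end of Section 4, $\K$ is an additive AEC of modules and
\[\theta=\LS(\K),\qquad \mu=2^\theta,\qquad \chi=2^\mu.\]
\emph{Small} means of cardinality at most $\mu$.
\end{hypothesis}

\begin{lemma}\label{cancel}
If $f:A\to B$ and $g:B\to C$ are homomorphisms between models and $gf$ is strong, then $f$ is strong. In particular, split monomorphisms between models are strong.
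\end{lemma}
\begin{proof}
The map $(f,1):A\to B\oplus A$ is the canonical injection followed by an automorphism, so it is strong. Composing with $1\oplus gf$ shows that $(f,gf):A\to B\oplus C$ is strong. Composing further with the automorphism $(b,c)\mapsto(b,c-g(b))$ shows that $(f,0)$ is strong. Now use $B\lea B\oplus C$ and coherence.
\end{proof}

\begin{defin}
A model $M$ is an \emph{absolute retract} if it is a direct summand of $N$ whenever $M\lea N$. $\K$ is \emph{noetherian} if every model has a strong extension that is an absolute retract, and every nonempty direct sum of absolute retracts is an absolute retract.
\end{defin}

\begin{lemma}\label{retracts}\
\begin{enumerate}
\item A model isomorphic to a direct summand of an absolute retract is an absolute retract.
\item The direct sum of two absolute retracts is an absolute retract.
\item Let $(M_j)_{j<\delta}$ be an increasing chain of absolute retracts such that $\bigoplus_{j<k}M_j$ is an absolute retract for $0<k<\delta$. Then $\bigcup_{j<\delta}M_j=\bigoplus_{j<\delta}D_j$, where $D_j$ is a summand of $M_j$, $D_0=M_0$ and $M_{j+1}=M_j\oplus D_{j+1}$. If $\bigoplus_{j<\delta}M_j$ is an absolute retract, so is the union.
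\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p:N\to A$ be a retraction of an absolute retract onto a model $A\subseteq N$, and let $A\lea Y$. The map $(p,1-p):N\to A\oplus N$ is split, so it is strong. Hence it is strong as a map into $Y\oplus N$, and it has a left inverse $s:Y\oplus N\to N$. Then $y\mapsto ps(y,0)$ is a retraction of $Y$ onto $A$.

(2) Let $A,B$ be absolute retracts, $A\oplus B\lea N$, and $r:N\to A$ a retraction. The module $B'=(1-r)[B]$ is a complement of $A$ in $A\oplus B$. So $B'\cong B$ and $B'\lea N$, and there is a retraction $r':N\to B'$. As $r$ vanishes on $B'$, the map $r+r'(1-r)$ is a retraction onto $A\oplus B'=A\oplus B$.

(3) Suppose $0<k\leq\delta$ and $D_j$ has been chosen for $j<k$. The model $\bigcup_{j<k}M_j=\bigoplus_{j<k}D_j$ is isomorphic to a summand of $\bigoplus_{j<k}M_j$, so by (1) it is an absolute retract whenever that sum is. If $k<\delta$, let $D_k$ be a complement of it in $M_k$.
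\end{proof}

\subsection{Closed models and cocycles} Let $\kappa\geq\theta$. A submodule $A\subseteq N$ is \emph{$\kappa$-closed in $N$} if every system of at most $\kappa$ linear equations with constants in $A$ that is solvable in $N$ is solvable in $A$. Equivalently, every submodule $B\subseteq N$ with $\|B\|\leq\kappa$ has a homomorphism into $A$ fixing $A\cap B$ pointwise.

If $N$ is a model and $\nu$ is infinite with $\nu^\kappa=\nu$, then every subset of $N$ of cardinality at most $\nu$ lies in some $A\lea N$ of cardinality at most $\nu$ that is $\kappa$-closed in $N$: close off in $\kappa^+$ steps. We may also ask that $A$ be closed under $\theta$ given finitary operations.

\begin{defin}
A model is \emph{closed} if it is $\mu$-closed in each of its strong extensions.
\end{defin}

Absolute retracts are closed. Closed models will play the role that saturated models play in \cite{maz}.

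\begin{lemma}\label{closed}\
\begin{enumerate}
\item Every model has a closed strong extension.
\item A superlimit in a cardinal $\lambda=\lambda^\mu$ is closed.
\item If $\lambda>\mu$, then every $(\lambda,\mu^+)$-limit model is closed. If there is a limit model in $\lambda>\mu$, then there is a closed universal model in $\K_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=\lambda^\mu$ and $N\in\K_\lambda$. There are $\lambda$ small systems of equations over $N$. Go through them along a continuous chain in $\K_\lambda$, solving each one if it is solvable in a strong extension of the current model. We obtain $N\lea N'\in\K_\lambda$ such that every small system over $N$ solvable in a strong extension of $N'$ is solvable in $N'$. Strong extensions of $N'$ have this property too. Repeating the step $\mu^+$ times and taking the union gives a closed model. This proves (1). For (2), enlarge each $N'$ to a copy of the superlimit.

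For (3), the union of an increasing chain $(N_i)_{i<\mu^+}$ in $\K_\lambda$ with each $N_{i+1}$ universal over $N_i$ is closed, because the constants of a small system lie in some $N_i$. Let $M_0,M_1,M_2$ be the first terms of a chain witnessing a limit model in $\lambda$. Then $M_1$ is universal, since $M_0\lea M_0\oplus N$ for all $N\in\K_\lambda$. Embedding $M_2$ in a copy of $M_1$, we see that $M_1$ has a universal extension isomorphic to itself. So we can build $(N_i)_{i<\mu^+}$ as above from copies of $M_1$, using universality at limit stages. Its union is closed and universal.
\end{proof}

\begin{defin}
Let $(A_j,f_{jk}:A_j\to A_k)_{j\leq k\in J}$ be a direct system of modules and \emph{arbitrary} homomorphisms. It is \emph{small} if $J$ and all $A_j$ are small. A \emph{cocycle} on it with values in a module $N$ is a family of homomorphisms $c_{jk}:A_j\to N$ such that
\[c_{jl}=c_{jk}+c_{kl}f_{jk}\qquad(j\leq k\leq l).\]
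A \emph{solution} of $c$ in $N'\supseteq N$ is a family of homomorphisms $s_j:A_j\to N'$ with $s_j-s_kf_{jk}=c_{jk}$ for $j\leq k$. A module $N$ is \emph{$\K$-cotorsion} if every cocycle with values in $N$ on a small direct system of models has a solution in $N$.
\end{defin}

A solution on a cofinal subset of $J$ extends to $J$ by the formula $s_j=c_{jk}+s_kf_{jk}$. In particular, every cocycle has a solution when $J$ has a maximum. Solving a cocycle on a small direct system amounts to solving a small system of linear equations.

\section{Superstable classes are noetherian}

\subsection{A Baer-like criterion} The next proof transfers to a functor category the decomposition of flat modules used by Bican, El Bashir and Enochs \cite{bee}. For classes closed under pushouts, a related criterion is \cite[4.8]{maro}.

\begin{lemma}\label{baer}
If $M\lea N$, $M$ is $\mu$-closed in $N$, and $M$ is $\K$-cotorsion, then $M$ is a direct summand of $N$.
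\end{lemma}
\begin{proof}
Let $\D$ be the category with one copy of each model of cardinality at most $\theta$ as objects and all homomorphisms as morphisms. It has binary direct sums and at most $\mu$ morphisms. We consider contravariant additive functors from $\D$ to abelian groups. For $x\in F(D)$ and $u:D'\to D$ we write $xu$ for $F(u)(x)$. Say that a subfunctor $G\subseteq F$ is \emph{pure} if, whenever $x\in F(D)$ and $xu\in G(D')$, there is $y\in G(D)$ with $yu=xu$. Say that $F$ is \emph{flat} if, whenever $xu=0$, we can write $x=zv$ with $z\in F(D'')$, $v:D\to D''$ and $vu=0$.

The functor $F_N=\Hom(-,N)$ is flat, as every $x:D\to N$ factors through a strong submodel of cardinality at most $\theta$. Its subfunctor $F_M=\Hom(-,M)$ is pure, as $M$ is $\mu$-closed in $N$. By Zorn's lemma, take a maximal pair $(G,\varrho)$ such that $F_M\subseteq G\subseteq F_N$, $G$ is pure in $F_N$, and $\varrho:G\to F_M$ is a natural retraction. We show that $G=F_N$.

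Suppose not. The quotient $F_N/G$ is flat: if $xu\in G(D')$, purity lets us change $x$ modulo $G$ so that $xu=0$. Closing a nonzero element under witnesses, we find a nonzero pure flat subfunctor $P\subseteq F_N/G$ with at most $\mu$ elements. Its preimage $G'$ is pure in $F_N$. Indeed, if $xu\in G'(D')$, there is $x'\in G'(D)$ with $(x-x')u\in G(D')$, and we can use the purity of $G$.

Flatness and direct sums make the category of elements of $P$ filtered. Since it has at most $\mu$ morphisms, it receives a cofinal functor from a directed poset $J$ with $|J|\leq\mu$; see the proof of \cite[1.5]{ar}. Thus $P=\varinjlim\Hom(-,D_j)$ for a small direct system $(D_j,f_{jk})$ in $\D$. Let $p_j\in P(D_j)$ be the canonical elements, and lift them to $x_j\in G'(D_j)$. Then $x_j-x_kf_{jk}\in G(D_j)$, and
\[c_{jk}=\varrho(x_j-x_kf_{jk})\]
is a cocycle with values in $M$. Let $(s_j)$ be a solution in $M$.

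Every element of $G'$ has the form $g+x_jv$ with $g$ in $G$. Put $\varrho'(g+x_jv)=\varrho(g)+s_jv$. By the choice of $(s_j)$, this value does not change if we rewrite the element as $\bigl(g+(x_j-x_kf_{jk})v\bigr)+x_kf_{jk}v$ for some $k\geq j$. If $g+x_jv=0$, then $p_jv=0$, so $f_{jk}v=0$ for some $k$, and the rewritten form shows that the value is $0$. Hence $\varrho'$ is a well-defined natural extension of $\varrho$ to $G'$, against maximality.

So $G=F_N$. Apply $\varrho$ to the inclusions $B\to N$, where $B\lea N$ and $\|B\|\leq\theta$. We get compatible maps $B\to M$, and their union is a retraction of $N$ onto $M$.
\end{proof}

\subsection{Free chains} The following notion is our substitute for amalgamation.

\begin{defin}
Let $(A_j,f_{jk})_{j\leq k<\kappa}$ be a direct system of models. A \emph{free chain} for it is an increasing chain of models $(M_j)_{j<\kappa}$, together with a cocycle of maps $c_{jk}:A_j\to M_k$, such that for $j<k$ the map
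\[M_j\oplus A_j\to M_k,\qquad (m,a)\mapsto m+c_{jk}(a)\]
is strong.
\end{defin}

\begin{lemma}\label{twist}
Let $\kappa$ be regular and suppose that $(A_j,f_{jk})_{j\leq k<\kappa}$ has a free chain with union $M$. Assume that $M$ is an absolute retract, or that $M$ is closed and the system is small. Then:
\begin{enumerate}
\item Every cocycle on the system with values in a model $N$ has a solution in a strong extension of $N$.
\item $\varinjlim A_j$ is isomorphic to a direct summand of a model.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d$ be a cocycle with values in $N$. Put $Q_j=N\oplus M_j\oplus A_j$ and define $g_{jk}:Q_j\to Q_k$ by
\[g_{jk}(n,m,a)=\bigl(n+d_{jk}(a),\ m+c_{jk}(a),\ f_{jk}(a)\bigr).\]
The cocycle identities say that this is a direct system. For $j<k$, the composite of $g_{jk}$ with the projection onto $N\oplus M_k$ is strong: it is an automorphism of $Q_j$ followed by the direct sum of $1_N$ and the strong map $M_j\oplus A_j\to M_k$. By Lemma \ref{cancel}, $g_{jk}$ is strong. Therefore $Q=\varinjlim Q_j$ is a model and $N\oplus M\lea Q$. The canonical maps $t_j:A_j\to Q$ are a solution of $d+c$.

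Taking $d=0$, we see that $c$ has a solution in a strong extension of $M$. By hypothesis it has a solution $(s_j)$ in $M$. For arbitrary $d$, the family $(t_j-s_j)$ then solves $d$ in $Q$, which proves (1). For $d=0$, this family induces a map $\varinjlim A_j\to Q$. It is a section of the map $Q\to\varinjlim A_j$ induced by the projections $Q_j\to A_j$, which proves (2).
\end{proof}

We will show that every form of superstability implies the following property.

\begin{itemize}
\item[(F)] For every regular $\kappa\leq\mu$, every direct system indexed by $\kappa$ of models of cardinality at most $\chi$ has a free chain whose union $M$ is closed and whose terms are $\mu$-closed in $M$.
\end{itemize}

\begin{lemma}\label{build}
Each of the following implies \textup{(F)}.
\begin{enumerate}
\item The union of every increasing chain of closed models is closed.
\item $\K$ has a superlimit in some $\lambda=\lambda^\mu$.
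\item $\K$ has full uniqueness of limit models in some $\lambda\geq\chi$.
\item $\K$ is noetherian.
\end{enumerate}
In case \textup{(4)}, every direct system of models indexed by a regular cardinal has a free chain whose union is an absolute retract.
\end{lemma}
\begin{proof}
We first describe how to continue a free chain. Suppose $k>0$ and that $M_j$ and $c_{jj'}$ are defined for $j\leq j'<k$. As in Lemma \ref{twist}, the maps $(m,a)\mapsto(m+c_{jj'}(a),f_{jj'}(a))$ make $(M_j\oplus A_j)_{j<k}$ into a direct system of strong maps. Its limit $Q_{<k}$ is a strong extension of $M_{<k}=\bigcup_{j<k}M_j$. Let $M_k$ be any strong extension of $M_{<k}$ with a strong map $h:Q_{<k}\to M_k$ over $M_{<k}$. Let $c_{kk}=0$, and for $j<k$ let $c_{jk}$ be the composite of $h$ with the canonical map $A_j\to Q_{<k}$. The cocycle identity holds. The map $(m,a)\mapsto m+c_{jk}(a)$ is the composite $M_j\oplus A_j\to Q_{<k}\to M_k$, so it is strong.

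It remains to choose the models $M_k$, including $M_0$. In case (1), take them closed, using Lemma \ref{closed}. In case (4), take absolute retracts. The union is then an absolute retract by Lemma \ref{retracts}(3), and no bound on cardinalities is needed. In case (2) we have $\lambda\geq\chi$, so $\|Q_{<k}\|=\lambda$ and we can take copies of the superlimit. These and their union are closed by Lemma \ref{closed}.

In case (3), every limit model in $\lambda$ is isomorphic to the $(\lambda,\mu^+)$-limit model, so it is closed. It is also isomorphic to the $\omega$-th term of a chain witnessing a $(\lambda,\omega+\omega)$-limit model, so there is a limit model universal over it. Let $M_0$ be a limit model in $\lambda$. Inductively, $M_{<k}$ is a limit model, and we let $M_k$ be a limit model universal over $M_{<k}$. Universality provides $h$. The continuous chain $(M_{<k})_{k>0}$ witnesses that the unions at limit stages, including the last one, are limit models.
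\end{proof}

If we only know that limit models exist, we cannot choose the chain. We find it inside a model of singular cardinality instead. The tree below is modelled on the tree modules used, for example, in \cite{satr}.

\begin{lemma}\label{singular}
If $\K$ has a limit model in every sufficiently large cardinal, then \textup{(F)} holds.
\end{lemma}
\begin{proof}
Let $(A_j,f_{jk})_{j\leq k<\kappa}$ be as in (F). By Lemma \ref{closed}(3), there is a strong limit cardinal $\lambda>\chi$ of cofinality $\kappa$ with a closed universal model $M\in\K_\lambda$. Let $T$ be the tree of sequences of ordinals below $\lambda$ of length less than $\kappa$. Then $|T|=\lambda$. Write $\ell(\xi)$ for the length of $\xi\in T$.

Let $W$ be the module presented by homomorphisms $c^\xi_i:A_i\to W$, for $\xi\in T$ and $i<\ell(\xi)$, subject to the relations
\begin{equation}\label{rel}
c^\xi_i=c^{\xi\rest l}_i+c^\xi_lf_{il}\qquad(i<l<\ell(\xi)).
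\end{equation}
For a finite nonempty set $S$ of nonempty sequences, let $W_S$ have the same presentation restricted to the initial segments of members of $S$. Then $W=\varinjlim W_S$. The maps $c^\xi_i$ identify $W_{\{\xi\}}$ with $\bigoplus_{i<\ell(\xi)}A_i$, because \eqref{rel} defines the maps $c_i^{\xi\rest l}$ and implies the relations among them. Similarly, if $\xi\rest l$ is the longest initial segment that $\xi$ shares with a member of $S$, then
\[W_{S\cup\{\xi\}}=W_S\oplus\bigoplus_{l\leq i<\ell(\xi)}A_i.\]
Thus $W$ is a direct limit of models along split monomorphisms, so it is a model. As $\|W\|\leq\lambda$, we may assume $W\lea M$.

For $\zeta\in T$ of length $j+1$, define $p^\zeta:W\to A_j$ by $p^\zeta c^\xi_i=f_{ij}$ if $\xi$ extends $\zeta$ and $i\leq j$, and $p^\zeta c^\xi_i=0$ otherwise. Considering the cases $l\leq j$ and $l>j$ shows that this respects \eqref{rel}.

Fix a large regular $\Theta$. Choose an increasing chain $(X_j)_{j<\kappa}$ of elementary submodels of $H(\Theta)$, each of cardinality less than $\lambda$ and closed under $\chi$-sequences, such that:
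\begin{itemize}
\item $X_0$ contains $R$, $M$, $T$, the direct system, the family $(c^\xi_i)$, and the operations on $M$ from Fact \ref{aec}(2);
\item $M\subseteq\bigcup_jX_j$;
\item for each $j$ there is an ordinal $\eta(j)<\lambda$ in $X_{j+1}\setminus X_j$.
\end{itemize}
Then $M_j=M\cap X_j$ is a strong submodel of $M$ that is $\mu$-closed in $M$, and $\eta\rest j\in X_j$. Put $c_{jk}=c^{\eta\rest k}_j$ for $j<k$ and $c_{jj}=0$. This is a cocycle by \eqref{rel}, and $c_{jk}$ takes values in $M_k$.

It remains to show, for $j<k$, that $(m,a)\mapsto m+c_{jk}(a)$ is strong on $M_j\oplus A_j$. By Fact \ref{aec}(1) and coherence, it is enough to show that it is a strong map $B_0\oplus A_j\to M$ for each $B_0\lea M_j$ with $\|B_0\|\leq\theta$. Take $B\lea M$ of cardinality at most $\chi$ containing $B_0$ and $c_{jk}[A_j]$. The diagram of $B$ over $B_0$, together with the location of $c_{jk}[A_j]$ in it, is coded in $X_j$. By elementarity, there are $\rho\in T\cap X_j$ of length $k$ extending $\eta\rest j$, and a homomorphism $r:B\to M_j$, such that $r$ fixes $B_0$ and $rc_{jk}=c^\rho_j$.

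Since $\rho(j)\in X_j$, we have $\rho(j)\neq\eta(j)$. Hence $p^{\eta\rest(j+1)}$ is a left inverse of $w=c_{jk}-c^\rho_j:A_j\to W$, and $w$ is strong. The composite of our map $B_0\oplus A_j\to B$ with $(r,1-r):B\to M_j\oplus M$ is
\[(m,a)\mapsto\bigl(m+c^\rho_j(a),\ w(a)\bigr).\]
This is the restriction to $B_0\oplus A_j$ of an automorphism of $M_j\oplus A_j$ followed by $1\oplus w$, so it is strong. Lemma \ref{cancel} finishes the proof.
\end{proof}

\subsection{From free chains to noetherianity}

\begin{lemma}\label{cot}
If \textup{(F)} holds, then every closed model is $\K$-cotorsion and an absolute retract.
\end{lemma}
\begin{proof}
Let $N$ be closed. Call a small direct system \emph{good} if its limit is isomorphic to a summand of a model and every cocycle on it with values in $N$ has a solution in $N$. By (F) and Lemma \ref{twist}, small systems of models indexed by a regular cardinal are good. The same holds if the terms $C_\alpha$ are only summands of models. To see this, use the L\"owenheim--Skolem axiom to find small models $C_\alpha\oplus C'_\alpha$, and extend the proper transition maps and the cocycle by zero on $C'_\alpha$. This does not change the limit.

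We show by induction on $|J|$ that every small direct system of models $(A_j)_{j\in J}$ is good. A finite $J$ has a maximum. An infinite $J$ is the union of an increasing chain $(J_\alpha)_{\alpha<\kappa}$ of directed subsets of smaller cardinality \cite[1.6]{ar}, and we may take $\kappa\leq\mu$ regular. The limits $C_\alpha=\varinjlim_{J_\alpha}A_j$ are small summands of models, so they form a good system. In particular $\varinjlim_JA_j=\varinjlim C_\alpha$ is a summand of a model.

Given a cocycle $c$ with values in $N$, choose a solution $(s^\alpha_j)$ on each $J_\alpha$. For $\alpha\leq\beta$, the maps $s^\alpha_j-s^\beta_j$ with $j\in J_\alpha$ are compatible and induce $e_{\alpha\beta}:C_\alpha\to N$. This is a cocycle on $(C_\alpha)$; let $(t_\alpha)$ solve it in $N$. If $u_{j\alpha}:A_j\to C_\alpha$ is the canonical map, then $s^\alpha_j-t_\alpha u_{j\alpha}$ does not depend on $\alpha$, and these maps solve $c$.

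So $N$ is $\K$-cotorsion. By Lemma \ref{baer} it is an absolute retract.
\end{proof}

\begin{theorem}\label{noeth}
$\K$ is noetherian if and only if \textup{(F)} holds.
\end{theorem}
\begin{proof}
The forward direction is in Lemma \ref{build}. Assume (F). By Lemma \ref{cot}, the absolute retracts are exactly the closed models, so every model strongly embeds in one. We also note:
\begin{itemize}
\item[$(*)$] If $A\lea N$ is $\mu$-closed in an absolute retract $N$, then $A$ is an absolute retract.
\end{itemize}
Indeed, $N$ is $\K$-cotorsion, hence so is $A$, and Lemmas \ref{baer} and \ref{retracts}(1) apply. As $\chi^\mu=\chi$, it follows that every small subset of an absolute retract lies in a strong submodel of cardinality at most $\chi$ that is an absolute retract.

Suppose that some sum $N=\bigoplus_{j<\kappa}N_j$ of absolute retracts is not an absolute retract, and take $\kappa$ least possible. Then $\kappa$ is infinite by Lemma \ref{retracts}(2), and regular because the summands can be regrouped. Some small system of equations witnesses that $N$ is not closed. Its constants lie in $\bigoplus_{j\in I}A_j\lea N$, where $|I|\leq\mu$ and the $A_j\lea N_j$ are absolute retracts of cardinality at most $\chi$. This submodel is not closed either. So we may assume that $\kappa\leq\mu$ and $\|N_j\|\leq\chi$.

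Apply (F) to $(N_j)_{j<\kappa}$ with zero transition maps $N_j\to N_k$ for $j<k$. We get a free chain $(M_j)$ whose union $M$ is an absolute retract. Each $M_j$ is an absolute retract by $(*)$. By the minimality of $\kappa$ and Lemma \ref{retracts}(3), $M=\bigoplus_{j<\kappa}D_j$ with $D_{j+1}\cong M_{j+1}/M_j$. The strong copy of $M_j\oplus N_j$ in $M_{j+1}$ is a summand by Lemma \ref{retracts}(2). Hence $N_j$ is isomorphic to a summand of $D_{j+1}$, and $N$ is isomorphic to a summand of $M$. This contradicts Lemma \ref{retracts}(1).
\end{proof}

\section{A characterization of superstability}

In Subsections 4.1 and 4.2 we assume that $\K$ is noetherian. By Lemmas \ref{build} and \ref{twist}, and passing to a cofinal subset, we then have:
\begin{itemize}
\item[$(\dagger)$] A cocycle on a well-ordered direct system of models, of any size, with values in an absolute retract $M$ has a solution in $M$.
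\end{itemize}

\subsection{Filtrations} Our aim is to build every model from pieces of cardinality at most $\theta$. The strategy of combining a stationarity argument at regular cardinals with singular compactness is the one \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek use for $\Sigma$-cotorsion modules \cite{sast}. The modules in this subsection need not be models.

For a submodule $Y\subseteq C$, write $Y\sqsubseteq C$ if every homomorphism from $Y$ to an absolute retract extends to $C$. This relation is transitive. If $Y\subseteq C'\subseteq C$ and $Y\sqsubseteq C$, then $Y\sqsubseteq C'$. If moreover $C'/Y\sqsubseteq C/Y$, then $C'\sqsubseteq C$: given $h$ on $C'$, extend $h\rest Y$ to $C$, and then extend the difference.

\begin{defin}
A \emph{filtration} of $C$ is an increasing continuous chain of submodules $(C_\alpha)_{\alpha\leq\tau}$ from $0$ to $C$ such that $C_\alpha\sqsubseteq C_{\alpha+1}$ and $\|C_{\alpha+1}/C_\alpha\|\leq\theta$. A submodule $Y$ is \emph{adapted} to it if, for each $\alpha<\tau$, either $Y\cap C_{\alpha+1}\subseteq C_\alpha$ or $C_{\alpha+1}=C_\alpha+(Y\cap C_{\alpha+1})$.
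\end{defin}

By the preceding observation, if $Y\sqsubseteq C$ and $C/Y$ has a filtration, then every filtration of $Y$ is an initial segment of a filtration of $C$.

A \emph{club} on $C$ is the family of all submodules closed under a given set of at most $\theta$ finitary operations. It is closed under unions of chains. Each $Z\subseteq C$ lies in a least member $\langle Z\rangle$, which has cardinality at most $|Z|+\theta$.

\begin{lemma}\label{adapted}
Given a filtration of $C$, the adapted submodules contain a club, and $Y\sqsubseteq C$ for every adapted $Y$.
\end{lemma}
\begin{proof}
Take $\theta$ unary operations whose values at each $x\in C_{\alpha+1}\setminus C_\alpha$ list representatives of $C_{\alpha+1}/C_\alpha$. Submodules closed under them are adapted.

Let $Y$ be adapted and let $h$ map $Y$ to an absolute retract. We construct an increasing sequence of homomorphisms $h_\alpha$ on $C_\alpha$ that agree with $h$ on $Y\cap C_\alpha$, taking unions at limits. If $Y\cap C_{\alpha+1}\subseteq C_\alpha$, let $h_{\alpha+1}$ be any extension of $h_\alpha$. Otherwise, glue $h_\alpha$ and $h\rest(Y\cap C_{\alpha+1})$.
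\end{proof}

\begin{defin}
A module $C$ is \emph{acyclic} if it has a club such that every cocycle on a well-ordered chain of members of the club, with values in an absolute retract $M$, has a solution in $M$. The transition maps are the inclusions.
\end{defin}

Models are acyclic by $(\dagger)$ and Fact \ref{aec}(2). The members of a club witnessing acyclicity are themselves acyclic.

\begin{lemma}\label{quotient}
If $C$ is acyclic, $Y\sqsubseteq C$, and $Y$ has a filtration, then $C/Y$ is acyclic.
\end{lemma}
\begin{proof}
By Lemma \ref{adapted}, after adding operations we may assume that $C'\cap Y\sqsubseteq Y$ for every $C'$ in the witnessing club. Let $\pi:C\to C/Y$ be the projection and $\sigma$ a set-theoretic section of it. For each term $t$ in the given operations and the module operations, consider the operation $\pi t(\sigma z_1,\dots,\sigma z_n)$ on $C/Y$. These define a club whose members $D$ satisfy $\pi[\langle\sigma[D]\rangle]=D$.

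Let $c$ be a cocycle on a well-ordered chain $(D_\alpha)$ in this club, with values in an absolute retract $M$. Put $C_\alpha=\langle\sigma[D_\alpha]\rangle$. The cocycle $(c_{\alpha\beta}\pi)$ on $(C_\alpha)$ has a solution $(t_\alpha)$ in $M$. For $\alpha\leq\beta$, the maps $t_\alpha$ and $t_\beta$ agree on $C_\alpha\cap Y$. So they define a map on $(\bigcup_\alpha C_\alpha)\cap Y\sqsubseteq Y\sqsubseteq C$, which extends to some $h:C\to M$. Each $t_\alpha-h\rest C_\alpha$ factors through $D_\alpha$, and the induced maps solve $c$.
\end{proof}

The argument for the next lemma goes back to Eklof and Fuchs \cite{ekfu}.

\begin{lemma}\label{ef}
Let $\nu>\theta$ be regular. Let $(C_\alpha)_{\alpha<\nu}$ be an increasing continuous chain of modules of cardinality less than $\nu$ in a club witnessing acyclicity. Then $C_\alpha\sqsubseteq C_{\alpha+1}$ for a closed unbounded set of $\alpha<\nu$.
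\end{lemma}
\begin{proof}
For each $\alpha$ choose an absolute retract $M_\alpha$ and $g_\alpha:C_\alpha\to M_\alpha$, in such a way that $g_\alpha$ does not extend to $C_{\alpha+1}$ if $C_\alpha\not\sqsubseteq C_{\alpha+1}$. The modules $N_\beta=\bigoplus_{\alpha<\beta}M_\alpha$, for $0<\beta\leq\nu$, are absolute retracts. Define a cocycle of maps $c_{\alpha\beta}:C_\alpha\to N_\beta$ by recursion on $\beta$. Let $c_{\beta\beta}=0$ and $c_{\alpha,\beta+1}=c_{\alpha\beta}+g_\beta\rest C_\alpha$. For limit $\beta$, let $(c_{\alpha\beta})_{\alpha<\beta}$ be a solution in $N_\beta$ of the cocycle defined so far.

Let $(s_\alpha)$ solve the whole cocycle in $N_\nu$. For a closed unbounded set of limit $\alpha$, we have $s_\gamma[C_\gamma]\subseteq N_\alpha$ for all $\gamma<\alpha$. Fix such an $\alpha$. As $s_\alpha\rest C_\gamma=s_\gamma-c_{\gamma\alpha}$, continuity gives $s_\alpha[C_\alpha]\subseteq N_\alpha$. Apply the projection $p$ onto $M_\alpha$ to the equation $g_\alpha=s_\alpha-s_{\alpha+1}\rest C_\alpha$. It shows that $-ps_{\alpha+1}$ extends $g_\alpha$. Hence $C_\alpha\sqsubseteq C_{\alpha+1}$.
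\end{proof}

\begin{theorem}\label{filtration}
Every acyclic module has a filtration.
\end{theorem}
\begin{proof}
Let $C$ be acyclic and fix a witnessing club. We use induction on $\kappa=\|C\|$, the case $\kappa\leq\theta$ being trivial. By the induction hypothesis and Lemma \ref{quotient}:
\begin{itemize}
\item[$(**)$] Members of the club of cardinality less than $\kappa$ have filtrations. If $Y\sqsubseteq Y'$ are two such members, then every filtration of $Y$ is an initial segment of one of $Y'$.
\end{itemize}
So it is enough to write $C$ as the union of an increasing continuous chain of such members $C_\alpha$ with $C_\alpha\sqsubseteq C_{\alpha+1}$.

Suppose $\kappa$ is regular. Write $C$ as the union of a continuous chain $(C_\alpha)_{\alpha<\kappa}$ of members of the club of cardinality less than $\kappa$. Passing to a closed unbounded subchain, we may assume that $C_\alpha\not\sqsubseteq C_{\alpha+1}$ whenever $C_\alpha\not\sqsubseteq C_\beta$ for some $\beta>\alpha$. By Lemma \ref{ef}, a closed unbounded set of $\alpha$ satisfy $C_\alpha\sqsubseteq C_\beta$ for all $\beta>\alpha$. This set gives the required chain.

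Suppose $\kappa$ is singular. We adapt the proof of Shelah's singular compactness theorem \cite{sh52}, \cite[Chapter IV]{ekme}. Let $\sigma=\cof(\kappa)$ and let $(\kappa_\alpha)_{\alpha<\sigma}$ be an increasing continuous sequence of cardinals with supremum $\kappa$ and $\kappa_0\geq\sigma+\theta$. Call a member $Y$ of the club \emph{$\alpha$-good} if $\|Y\|\leq\kappa_\alpha$ and $Y\sqsubseteq Y'$ for every member $Y'\supseteq Y$ with $\|Y'\|\leq\kappa_\alpha$. Every set of cardinality at most $\kappa_\alpha$ lies in an $\alpha$-good member. Otherwise we could build a chain of length $\kappa_\alpha^+$ contradicting Lemma \ref{ef}.

By recursion on $n<\omega$, and for all $\alpha<\sigma$ at once, choose an $\alpha$-good $Y^n_\alpha$, a filtration of it, and a surjection $e^n_\alpha:\kappa_\alpha\to Y^n_\alpha$. We ask that the $Y^0_\alpha$ cover $C$ and that $Y^{n+1}_\alpha$ contain:
\begin{itemize}
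\item[(a)] $e^n_\beta[\min(\kappa_\alpha,\kappa_\beta)]$ for every $\beta<\sigma$, and hence $Y^n_\beta$ for every $\beta\leq\alpha$;
\item[(b)] an adapted submodule of $Y^n_{\alpha+1}$ that contains $Y^n_\alpha\cap Y^n_{\alpha+1}$.
\end{itemize}
These requirements involve at most $\kappa_\alpha$ elements. Since $Y^n_\alpha\sqsubseteq Y^{n+1}_\alpha$, by $(**)$ we can also make the filtration of $Y^n_\alpha$ an initial segment of that of $Y^{n+1}_\alpha$.

Put $C_\alpha=\bigcup_nY^n_\alpha$. By (a), these members of the club form an increasing chain with union $C$. The chain is continuous: if $\delta$ is a limit and $\xi<\kappa_\delta$, then $\xi<\kappa_\alpha$ for some $\alpha<\delta$, so $e^n_\delta(\xi)\in C_\alpha$.

The filtrations of the $Y^n_{\alpha+1}$ combine into a filtration of $C_{\alpha+1}$. Let $D\subseteq D'$ be consecutive terms of it and suppose $x\in C_\alpha\cap(D'\setminus D)$. Choose $n$ so large that $x\in Y^n_\alpha$ and that $D,D'$ belong to the filtration of $Y^n_{\alpha+1}$. The adapted submodule in (b) contains $x$ and lies in $C_\alpha$. So $D'=D+(C_\alpha\cap D')$. Thus $C_\alpha$ is adapted, and $C_\alpha\sqsubseteq C_{\alpha+1}$ by Lemma \ref{adapted}.
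\end{proof}

\subsection{A small cogenerator} We obtain an analogue of the theorem of Faith and Walker \cite{fawa} on injective modules over noetherian rings.

\begin{lemma}\label{hull}
Every small subset of an absolute retract $N$ lies in a small absolute retract $A\lea N$.
\end{lemma}
\begin{proof}
Fix a filtration of $N$. As $\mu^\theta=\mu$, the given set lies in a small $A\lea N$ that is adapted and $\theta$-closed in $N$. Then $A\sqsubseteq N$, and by Theorem \ref{filtration} and Lemma \ref{quotient} the module $N/A$ has a filtration. Lift it to a continuous chain $(N_\alpha)$ from $A$ to $N$ with $N_\alpha\sqsubseteq N_{\alpha+1}$ and $N_{\alpha+1}=N_\alpha+B_\alpha$, where $\|B_\alpha\|\leq\theta$.

We construct increasing retractions $r_\alpha:N_\alpha\to A$, taking unions at limits. Given $r_\alpha$, extend it to $g:N_{\alpha+1}\to N$. The image of $g$ is $A+g[B_\alpha]$. As $A$ is $\theta$-closed in $N$, there is a homomorphism $g[B_\alpha]\to A$ fixing $A\cap g[B_\alpha]$. Gluing it with $1_A$ gives a retraction $r:A+g[B_\alpha]\to A$. Put $r_{\alpha+1}=rg$.

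Therefore $A$ is a summand of $N$, and Lemma \ref{retracts}(1) applies.
\end{proof}

\begin{theorem}\label{cogenerator}
There is a small absolute retract $E$ such that every absolute retract is isomorphic to a summand of some $E^{(I)}$. For every $\lambda\geq\mu$, the absolute retract $E^{(\lambda)}$ is universal in $\K_\lambda$.
\end{theorem}
\begin{proof}
Consider the modules $B$ with $\|B\|\leq\theta$ such that $B\sqsubseteq N_B$ for some absolute retract $N_B$. There are at most $\mu$ of them up to isomorphism, and by Lemma \ref{hull} we may take each $N_B$ small. Let $E$ be the direct sum of one such $N_B$ for each isomorphism type.

Let $N$ be an absolute retract, and fix a filtration $(N_\alpha)$ of it. Let $I=\Hom(E,N)$ and let $\pi:E^{(I)}\to N$ be the evaluation map. Every $Z\subseteq N$ with $|Z|\leq\theta$ lies in an adapted submodule $B'\sqsubseteq N$ with $\|B'\|\leq\theta$. This is isomorphic to one of the chosen $B\sqsubseteq N_B$. Extending the isomorphism and its inverse, we get maps $N\to E\to N$ whose composite fixes $Z$. Hence there is $\sigma_Z:N\to E^{(I)}$ such that $\pi\sigma_Z$ fixes $Z$.

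We construct increasing maps $t_\alpha:N_\alpha\to E^{(I)}$ such that $\pi t_\alpha$ is the inclusion. Given $t_\alpha$, extend it to $g:N_{\alpha+1}\to E^{(I)}$. The map $1-\pi g$ vanishes on $N_\alpha$, so its image $Z$ has cardinality at most $\theta$. Put $t_{\alpha+1}=g+\sigma_Z(1-\pi g)$. The union of the $t_\alpha$ is a section of $\pi$. This proves the first assertion, and it follows that $E\neq0$.

A model in $\K_\lambda$ strongly embeds in an absolute retract, hence in some $E^{(I)}$ by Lemma \ref{cancel}. Its image involves at most $\lambda$ coordinates, so by coherence it strongly embeds in $E^{(\lambda)}$.
\end{proof}

\subsection{The main theorem} We no longer assume that $\K$ is noetherian.

\begin{lemma}\label{sigma}
Let $\lambda\geq\theta$. If $M$ is universal in $\K_\lambda$ and $M^{(\lambda)}$ is an absolute retract, then $M^{(\lambda)}$ is a superlimit and $\K$ has full uniqueness of limit models in $\lambda$.
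\end{lemma}
\begin{proof}
Replacing $M$ by $M^{(\lambda)}$, we may assume $M\cong M^{(\lambda)}$. By Lemma \ref{retracts}(3), the union of an increasing chain of copies of $M$ of length less than $\lambda^+$ is isomorphic to $M\oplus Y$, where $Y$ is a summand of $M$. Writing $M=Y\oplus Y'$, Eilenberg's swindle gives
\[M\oplus Y\cong(Y\oplus Y')^{(\aleph_0)}\oplus Y\cong(Y\oplus Y')^{(\aleph_0)}\cong M.\]
Since $M\cong M\oplus M$ is universal, it is a superlimit.

Let $M\lea N\in\K_\lambda$, let $r:N\to M$ be a retraction, and let $e:N\to M$ be strong. The split monomorphism $(r,1-r):N\to M\oplus N$, followed by $1\oplus e$, is a strong map $N\to M\oplus M$ over $M\oplus0$. So $M\oplus M$ is universal over $M\oplus0$. For every limit $\delta<\lambda^+$, the chain $(M^{(1+i)})_{i<\delta}$ therefore witnesses a $(\lambda,\delta)$-limit model.

Finally, let $(N_i)_{i<\delta}$ witness any limit model in $\lambda$. Each $N_i$ has a strong extension isomorphic to $M$, and this embeds in $N_{i+1}$ over $N_i$. So the limit model is the union of a chain of copies of $M$, and it is isomorphic to $M$.
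\end{proof}

\begin{theorem}\label{main}
Let $\K$ be an additive AEC of modules and $\mu=2^{\LS(\K)}$. The following are equivalent.
\begin{enumerate}
\item $\K$ is noetherian.
\item $\K$ is superstable.
\item $\K$ has a limit model in every sufficiently large cardinal.
\item $\K$ has full uniqueness of limit models in some $\lambda\geq 2^\mu$.
\item $\K$ has full uniqueness of limit models in every $\lambda\geq\mu$.
\item $\K$ has a superlimit in some $\lambda=\lambda^\mu$.
\item $\K$ has a superlimit in every $\lambda\geq\mu$.
\item The union of every increasing chain of closed models is closed.
\item For some $\lambda\geq2^\mu$ there is $M$ universal in $\K_\lambda$ such that $M^{(\lambda)}$ is an absolute retract.
\end{enumerate}
If these conditions hold, there is a model $E$ with $\|E\|\leq\mu$ such that $E^{(\lambda)}$ is both the superlimit and the limit model in every $\lambda\geq\mu$.
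\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (5), (7), (9) Apply Lemma \ref{sigma} to the models $E^{(\lambda)}$ of Theorem \ref{cogenerator}. This also gives the last assertion.

(5) $\Rightarrow$ (2) $\Rightarrow$ (3) These are immediate.

(7) $\Rightarrow$ (6) Take $\lambda=2^\mu$.

(9) $\Rightarrow$ (4) This is Lemma \ref{sigma}.

(1) $\Rightarrow$ (8) By Theorem \ref{noeth} and Lemma \ref{cot}, the closed models are the absolute retracts. These are closed under unions of chains by Lemma \ref{retracts}(3).

(3) $\Rightarrow$ (1) Combine Lemma \ref{singular} with Theorem \ref{noeth}.

Each of (4), (6) and (8) implies (1) by Lemma \ref{build} and Theorem \ref{noeth}.
\end{proof}

\section{Noetherian rings, pure-semisimple rings and examples}

\subsection{Characterizations of rings} Recall that $R$ is \emph{left pure-semisimple} if every module is pure-injective. We use three classical results.

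\begin{fact}\label{classical}\
\begin{enumerate}
\item $R$ is left noetherian if and only if direct sums of injective modules are injective \cite[3.46]{lam}.
\item If $N^{(I)}$ is a direct summand of $N^I$ for every set $I$, then $N$ is $\Sigma$-pure-injective. Pure submodules of $\Sigma$-pure-injective modules are pure-injective \cite[Chapter 8]{jele}.
\item $R$ is left perfect if and only if every flat module is projective, if and only if $R$ has the descending chain condition on principal right ideals \cite[Theorem P]{bass}.
\end{enumerate}
\end{fact}

Call an AEC of modules \emph{pure} if all of its strong embeddings are pure. In the following theorem, superstability can be replaced by any of the conditions of Theorem \ref{main}.

\begin{theorem}\label{rings}\
\begin{enumerate}
\item $R$ is left noetherian if and only if some additive AEC whose models are all the $R$-modules is superstable.
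\item The following are equivalent.
\begin{enumerate}
\item $R$ is left pure-semisimple.
\item Every additive AEC of $R$-modules is superstable.
\item Some pure additive AEC whose models are all the $R$-modules is superstable.
\end{enumerate}
\item $R$ is left perfect if and only if some pure additive AEC having $R^{(\aleph_0)}$ as a model is superstable.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that $\K$ is additive and superstable and that every module is a model. If $(N_i)_{i\in I}$ are absolute retracts, then $\bigoplus N_i\lea\prod N_i$, because the finite subsums are summands of the product. Since $\K$ is noetherian, $\bigoplus N_i$ is a summand of $\prod N_i$.

(1) If $R$ is left noetherian, the class of modules with embeddings is noetherian, as its absolute retracts are the injective modules. Conversely, let $\K$ be as above and let $(Y_i)$ be injective modules. Each $Y_i$ is a summand of an absolute retract $N_i$. Then $\bigoplus Y_i$ is a summand of $\prod N_i$, hence of $\prod Y_i$, so it is injective.

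(2) Assume (a). A closed model is pure in each of its strong extensions. Hence so is the union of a chain of closed models. Being pure-injective, such a union is an absolute retract, and so it is closed. Theorem \ref{main} gives (b). For (b) $\Rightarrow$ (c), take all modules with pure embeddings. Assume (c). By the first paragraph, absolute retracts are $\Sigma$-pure-injective. Every module is pure in one of them, so (a) holds.

(3) Over a left perfect ring, the flat modules with pure embeddings form an additive AEC in which every model is an absolute retract, because the cokernels of strong embeddings are projective. So this class is noetherian.

Conversely, let $F=R^{(\aleph_0)}\lea M$ with $M$ an absolute retract, and let $r_0,r_1,\ldots\in R$. Consider the system $F\to F\to\cdots$ whose $n$-th map is coordinatewise right multiplication by $r_n$. Let $c$ be the cocycle with values in $M^{(\aleph_0)}$ for which $c_{n,n+1}$ is the inclusion of $F$ in the $n$-th copy of $M$. By $(\dagger)$ it has a solution $(s_n)$. Let $e$ be a basis element of $F$. For all large $n$, the $n$-th coordinate of
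\[s_0(e)=c_{0,n+1}(e)+r_0\cdots r_n\,s_{n+1}(e)\]
is zero, so $r_0\cdots r_{n-1}e\in r_0\cdots r_nM$. By purity, $r_0\cdots r_{n-1}\in r_0\cdots r_nR$. Hence $R$ is left perfect.
\end{proof}

\begin{remark}
Part (3) extends the characterization of perfect rings in \cite{mazflat}. Hyttinen, Paolini and Quadrellaro \cite{hpq} obtained unsuperstability for a broad family of AECs that contain the free modules and have amalgamation, over rings that are not weakly left perfect.
\end{remark}

\subsection{Examples} We first show that Theorem \ref{main} covers superstable classes that fall outside the framework of \cite{grva} and \cite{maro}.

\begin{example}\label{noap}
Let $k$ be a field and $R=k[x,y]/(x,y)^2$. Let $\K$ be the class, with embeddings, of the modules $N$ such that $xN\cap yN=0$ and $x$ and $y$ have the same kernel $S$ on $N$. It is closed under submodules, direct sums and directed unions, so it is an additive AEC.

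Lifts of a $k$-basis of $N/S$ freely generate a submodule, which has a complement contained in $S$. Hence every model has the form $R^{(I)}\oplus k^{(J)}$ and embeds in a free module. A basis of a free submodule of $N$ is linearly independent modulo $S$, so free modules are absolute retracts. By Theorem \ref{main}(9), $\K$ is superstable.

For $\lambda\geq\LS(\K)$, consider the two embeddings $k\oplus R^{(\lambda)}\to R\oplus R^{(\lambda)}$ that are the identity on $R^{(\lambda)}$ and send $1\in k$ to $x$ and to $y$. Any amalgam $N$ would have $xN\cap yN\neq0$. So amalgamation fails in every $\lambda\geq\LS(\K)$.
\end{example}

\begin{example}\label{boolean}
The bound $2^{\LS(\K)}$ in conditions (5) and (7) is optimal for every value of $\LS(\K)$. Let $R$ be the free Boolean ring on $\theta$ generators, where $\theta$ is infinite, and let $\K$ be the class of semisimple modules with embeddings. Then $\LS(\K)=\theta$, and $\K$ is noetherian because every model is an absolute retract. There are $2^\theta$ non-isomorphic simple modules. So for $\theta\leq\lambda<2^\theta$ there is no universal model in $\K_\lambda$, and hence neither a limit model nor a superlimit.
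\end{example}

\begin{example}
Some condition on $\lambda$ is needed in (6). The abelian groups all of whose countable subgroups are free form, by Pontryagin's criterion, an additive AEC with pure embeddings. The group $\mathbb Z^{(\aleph_0)}$ is a superlimit in $\aleph_0$. By Theorem \ref{rings}(3) the class is not superstable, so it has no superlimit in any $\lambda=\lambda^{2^{\aleph_0}}$.
\end{example}

Shelah \cite{sh868} showed that a complete first-order theory $T$ with a superlimit in some $\lambda\geq2^{|T|}+\beth_\omega$ is superstable. In our proof, the equation $\lambda=\lambda^\mu$ serves only to ensure that $\lambda\geq2^\mu$ and that the superlimit is closed. We have not been able to remove it.

\begin{question}
Does every additive AEC of modules with a superlimit in one sufficiently large cardinal, of arbitrary cofinality, have to be noetherian?
\end{question}

\end{document}
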